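# The lozenge waterfall in arbitrary domains: the barcode conjecture and the boundary process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $q$-Racah lozenge tilings with $q$ fixed. We prove the conjecture of Knizel and Petrov that the waterfall region of a hexagon converges to a two-periodic determinantal "barcode" process, and we evaluate its kernel in theta functions. We also find the limit at the boundary of the waterfall. It comes from no self-adjoint extension of the limiting Jacobi operator, because the two opposite boundaries stay correlated. Both limits are universal: they hold in arbitrary simply connected domains, with exponential error bounds independent of the domain. For every polygon, the only bulk phases are the frozen ones and the barcode.

## 1. Introduction

### 1.1 The model

Fix $0<q<1$ and $\theta\in\mathbb R$. Constants $C,\gamma>0$ depend only on $q$ and on any subscripts, and may change from line to line. Write $(a)_n=(a;q)_n$ and

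$$w(z)=q^{z/2}+q^{-z/2},\qquad \xi(z)=q^{-z/2}-q^{z/2},\qquad g(z)=q^{z^2/4}.$$

A *site* is a point $(t,z)$ with $t\in\mathbb Z$ and $z\in\mathbb L_t:=\theta+t+2\mathbb Z$. Sites are the midpoints of the vertical edges of a triangular lattice with edge vectors $f_1=(1,-1)$, $f_2=(-1,-1)$, $f_3=(0,2)$. A *domain* $D$ is a tileable region bounded by a simple closed lattice path.

A lozenge centred at a site is a *hole* (a horizontal lozenge). The other two types are *steps* $(t,z)\to(t+1,z\pm1)$, and they form nonintersecting paths. The measure $\mathbb P_D$ gives a tiling probability proportional to $\prod_{\text{holes }(t,z)}w(z)$.

This is the imaginary $q$-Racah measure of Borodin, Gorin and Rains [BGR]. For the hexagon with parameters $(T,S,N)$ and coordinates $(t,x)$ used in [KP],

$$z=2x-t-S+1+\beta,\qquad \beta:=2\log_q|\kappa|. \tag{1}$$

The "square lozenges" of [KP] are our down steps.

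### 1.2 Previous work

The waterfall was observed in simulations in [BGR]. The strongest results I know of are those of Knizel and Petrov [KP], for hexagons. They proved that the paths cluster into a densely packed band, with exponentially small exceptional probability. They left two problems open.

1. **The barcode conjecture** [KP, §1.3]. Inside the band, the square lozenges on a row should converge to a determinantal process depending only on $q$ and $\kappa$. It should have density $1/2$ and be invariant under even but not odd shifts. Its proposed kernel is a regularized divergent series, whose existence is part of the conjecture.
2. **The boundary problem** [KP, §1.2]. At the boundary of the band, the limiting Jacobi operator has deficiency indices $(1,1)$. The spectral projection method therefore does not identify the limit.

Nikitin [N] solved an analogous extension problem for the $q$-Krawtchouk ensemble and noted that the $q$-Racah problem is open. His dual operator is a symmetrization of two steps of a Markov chain of Borodin and Corwin [BC]. Our starting point is that one step of this chain is the one-particle transfer operator of the tiling model.

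### 1.3 Cubes, columns and blocks

We use the standard description of tilings by height functions and order ideals [T, P]. The height function $H$ lives on the vertices of $D$ and increases by one when a path is crossed upwards. Height functions are the integer functions with the prescribed boundary values that satisfy

$$H(v+f_1)\le H(v),\qquad H(v+f_2)\le H(v),\qquad H(v+f_3)\le H(v)+1 \tag{2}$$

along the edges of $D$. Let $H_-$ and $H_+$ be the least and greatest of them.

A *cube* is a pair $(v,k)$ of a vertex and a *level* $k\in\mathbb Z$. The translations $e_1=(f_1,0)$, $e_2=(f_2,0)$, $e_3=(f_3,1)$ identify the set of cubes with $\mathbb Z^3$. Let

$$\mathcal P=\{(v,k):H_-(v)<k\le H_+(v)\},$$

with the order generated by $c<c+e_i$ for $c,c+e_i\in\mathcal P$. Tilings correspond bijectively to order ideals $I=\{(v,k)\in\mathcal P:k\le H(v)\}$. Adding a cube over $(t,z)$ multiplies the weight by $w(z+1)/w(z-1)$.

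A *column* is a maximal run $c,c+e_3,\dots,c+(N-1)e_3$ in $\mathcal P$. Its *midpoint* $m$ is the average $z$-coordinate of its cubes. Its first $k$ cubes have total weight

$$w(m-N+2k)/w(m-N). \tag{3}$$

The *ground state* $I_*$ is the union of the columns with $m>0$. Lemma 7 shows that it is a tiling. Write $H_*$ for its height function.

A *block* is a rectangular box $B\subset\mathcal P$ that is a union of columns. Their common length $N$ is its *thickness*. When discussing $B$, we add a constant to $H$ so that the levels of $B$ are $1,\dots,N$.

Every box is the poset of a hexagon. If the vertical sides of that hexagon have midpoints $(t_L,m_L)$ and $(t_R,m_R)$, define the *depth*

$$r_B(t)=\min\bigl(t-t_L-|m_L|,\ t_R-t-|m_R|\bigr).$$

When $D$ is a hexagon, $\mathcal P$ is itself a block.

### 1.4 Results

**Theorem 1 (rigidity).** For every domain $D$, vertex $v$ and integer $d\ge1$,

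$$\mathbb P_D\bigl(|H(v)-H_*(v)|\ge d\bigr)\le Ce^{-\gamma d^2}.$$

If the disc of radius $r$ about $v$ lies in $D$ and the ground state has only one type of lozenge there, then $\mathbb P_D(H(v)\ne H_*(v))\le Ce^{-\gamma r}$.

In Section 4 we define an ensemble $\mathbb Q_N$ of $N$ bi-infinite paths, depending only on $q,\theta,N$. Its height function counts the paths below a vertex.

**Theorem 2 (universality).** Let $B$ be a block of thickness $N$ in any domain $D$, and let $r\ge1$. The laws under $\mathbb P_D$ and $\mathbb Q_N$ of the height function on

$$\{(t,z):r_B(t)\ge r,\ |z|\le N+r/2\}$$

are within $Cq^{r/3}$ in total variation.

Thus the next two theorems transfer to every domain. Put

$$\Theta(u)=\sum_{k\in\mathbb Z}(-1)^kg(u+2k),\qquad A(u)=\sum_{k\ge0}\frac{(-1)^kg(u+2k)}{(q)_k},$$

$$Z_\alpha=\sum_{z\in\alpha+\mathbb Z}g(z)g(z+1),\qquad c_\alpha=\frac1{Z_\alpha(q)_\infty^3}.$$

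For integers $s\ne t$ define

$$\mathcal B_\alpha(s,t)=c_\alpha\,\frac{q^{(t-s)/4}\,\Theta(\alpha-s)\Theta(\alpha-t+1)-q^{(s-t)/4}\,\Theta(\alpha-s+1)\Theta(\alpha-t)}{q^{(t-s)/2}-q^{(s-t)/2}},$$

$$\mathcal B_\alpha(t,t)=\tfrac12+\tfrac12c_\alpha\,\Theta(\alpha-t)\Theta(\alpha-t+1).$$

Since $\Theta(u+2)=-\Theta(u)$, this kernel depends only on $\alpha$ modulo $2$. A subset of $\mathbb Z$ defines a *barcode tiling*: there are no holes, and all paths step down at the times in the subset and up at all other times.

**Theorem 3 (barcode).** The symmetric kernel $\mathcal B_\alpha$ defines a determinantal process $\mathbb B_\alpha$ on $\mathbb Z$. It satisfies $\mathcal B_\alpha(0,0)+\mathcal B_\alpha(1,1)=1$. The process is invariant under even shifts and under no odd shift.

For $1\le r\le N$, the $\mathbb Q_N$-tiling of the rectangle $\{|t-t_0|\le\ell,\ |z|\le N-r\}$ is within $C_\ell q^{r/3}$ in total variation of the barcode tiling of $\mathbb B_{\theta-N}$.

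Near the two boundaries of the band, write $z=\epsilon(N+u)$ with $\epsilon=\pm1$. Let

$$(\mathcal Jf)(u)=q^{u+1/2}f(u+2)+(q^u+q^{u-1})f(u)+q^{u-3/2}f(u-2).$$

The upper boundary operator of [KP] is $q\mathcal J-1$, with $u=2\Delta x+1+\beta$.

**Theorem 4 (boundary).** Let $N\to\infty$ with $\theta-N\equiv\alpha\pmod 2$.

(a) Under $\mathbb Q_N$, the steps near the two boundaries converge jointly to a determinantal process. For steps from $(t_i,\epsilon_i(N+u_i))$ to $(t_i+1,\epsilon_i(N+u_i'))$, $i=1,2$, its kernel is

$$\frac1{Z_\alpha(q)_\infty}\sum_{j\ge1}\bigl(\epsilon_1\epsilon_2\,q^{(t_1-t_2)/2}\bigr)^jA(u_1'+j)A(u_2+j)\qquad(t_1\ge t_2).$$

For $t_1<t_2$, replace $\sum_{j\ge1}$ by $-\sum_{j\le0}$.

(b) Let $a(u)=\bigl(q^{1/4-u/2}/(Z_\alpha(q)_\infty)\bigr)^{1/2}A(u)$. The vectors $\Psi_j(\epsilon,u)=\epsilon^ja(u+j)$, $j\in\mathbb Z$, form an orthonormal basis of $\ell^2(\alpha+2\mathbb Z)\oplus\ell^2(-\alpha+2\mathbb Z)$. The self-adjoint operator $\mathcal A\Psi_j=q^{-j}\Psi_j$ extends $\mathcal J\oplus\mathcal J$ from finitely supported vectors. The particles at time $0$ converge to the determinantal process with kernel $\mathbf 1_{(1,\infty)}(\mathcal A)$.

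(c) The two boundary processes are not independent. No orthogonal projection is a correlation kernel of the upper particle process alone. In particular, no self-adjoint extension of $\mathcal J$ yields it as a spectral projection.

**Corollary 5 (the Knizel–Petrov conjecture).** Suppose $L\to\infty$ and $(T,S,N,t_0,x_0)/L\to(\mathsf T,\mathsf S,\mathsf N,\mathsf t,\mathsf x)$, with $(\mathsf t,\mathsf x)$ in the waterfall region

$$|\mathsf N-\mathsf S|<\mathsf t<\mathsf T-|\mathsf T-\mathsf S-\mathsf N|,\qquad |2\mathsf x-\mathsf S-\mathsf t|<\mathsf N.$$

Choose the origin $t_0$ so that $t_0+S+N$ is odd. Then the square lozenges on the row $x=x_0$, seen from $t_0$, converge locally and exponentially fast to $\mathbb B_\beta$. The limit defining the conjectural kernel of [KP] exists, and

$$\mathcal K^{\mathrm{barcode}}(s,t)=(-1)^{s-t}\mathcal B_\beta(s,t).$$

**Corollary 6 (polygons).** Let $D$ have $n$ sides. There is a union $\Gamma$ of at most $C_n$ lines with the following property. If $v\in D$ is at distance $r$ from $\Gamma$, then the tiling within distance $\ell$ of $v$ is within $C_\ell e^{-\gamma r}$ in total variation of a tiling by one type of lozenge, or of the barcode tiling of $\mathbb B_\theta$ or $\mathbb B_{\theta+1}$.

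Theta functions and Ramanujan's $q$-Airy function, of which $A(u)/g(u)$ is the value at $q^u$, are familiar from other fixed-$q$ asymptotics [I, F, CGO]. Monotone couplings are a standard route to universality for uniform tilings [A]. The $q^{-1}$-Hermite functions below already appear in the heuristics of [KP].

## 2. Comparison with a box

Reflecting $z\mapsto-z$, $H\mapsto-H$ preserves the model, with $\theta$ replaced by $-\theta$. It reverses the order on cubes and exchanges present and absent cubes. Each statement below therefore has a mirror version.

**Lemma 7.** If $c\le c'$ in $\mathcal P$, the whole box with corners $c,c'$ lies in $\mathcal P$. The set $I_*$ is an ideal of maximal weight.

*Proof.* Cubes of $\mathcal P$ lie over interior vertices, so (2) applies on all adjacent edges. Suppose $c$, $c+e_i$ and $c+e_i+e_j$ lie in $\mathcal P$. Then $c+e_j$ is above $H_-$ because $c$ is, and below $H_+$ because $c+e_i+e_j$ is. Hence $c+e_j\in\mathcal P$. So the moves in an increasing path can be permuted freely, which proves the first claim.

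Now let $c,c+e_i\in\mathcal P$ with $i\in\{1,2\}$. Let their columns occupy the levels $[k_0,k_1]$ and $[k_0',k_1']$. Apply the first claim to the bottom of the first column and the top of the second. This gives $k_0'\le k_0$ and $k_1'\le k_1$, so the second column has the smaller midpoint. Thus $I_*$ is an ideal.

Finally, (3) is log-convex in $k$. It is therefore maximal at $k=N$ if $m>0$, and at $k=0$ otherwise. ∎

**Lemma 8.** Let $c$ be the lowest cube of a column of length $N$, and let $F=\{c'\in\mathcal P:c'\ge c\}$. For large $R$, the set $F$ is an ideal of the box $X=c+[0,R]^2\times[0,N-1]$. Moreover, $I\cap F$ is stochastically dominated by $I_X\cap F$, where $I_X$ is the random ideal of $X$ with the same cube weights.

*Proof.* The first claim follows from Lemma 7, since $c+Ne_3\notin\mathcal P$. The orders that $F$ inherits from $\mathcal P$ and from $X$ agree.

Let $\nu$ be the weighted law on ideals of $F$. It is the law of $I\cap F$ conditioned on the increasing event $\mathcal P\setminus F\subset I$. It is also the law of $I_X$ conditioned on the decreasing event $I_X\subset F$.

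Ideals form a distributive lattice, and product weights are log-modular. So increasing functions are positively correlated [FKG]. This gives $I\cap F\preceq\nu\preceq I_X\cap F$. ∎

## 3. Proof of Theorem 1

We first show that if $c\in\mathcal P\setminus I_*$ and $c'=c+ie_1+je_2+ke_3\ge c$ in $\mathcal P$, then

$$\mathbb P_D(c'\in I)\le Ce^{-\gamma(i+1)(j+1)}. \tag{4}$$

We may take $c$ to be the lowest cube of its column, which has length $N$ and midpoint $m\le0$. View $I_X$ from Lemma 8 as a plane partition $\pi$ with entries at most $N$. It suffices to bound the probability that $\pi_{ij}\ge1$.

By (3), an entry $k$ at position $(i,j)$ has weight $w(|y-2k|)/w(y)$, where $y=N+i+j-m$. We have

$$y-|y-2k|=2\min(k,y-k)\ge2\min(k,N-k+i+j).$$

Put $b^2=w(0)/w(2)<1$. Log-convexity gives $w(x)/w(x+2)\le b^2$ for $x\ge0$. The empty partition has weight one, so

$$\mathbb P(\pi)\le b^{2\mathcal E(\pi)},\qquad \mathcal E(\pi)=\sum_{i,j\ge0}\min(\pi_{ij},\,N-\pi_{ij}+i+j).$$

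If $\pi_{ij}\ge1$, then $\mathcal E(\pi)\ge(i+1)(j+1)-1$. Hence (4) follows once we prove $\sum_\pi b^{\mathcal E(\pi)}\le C$.

Fix the Young diagram $Y=\{(i,j):2\pi_{ij}>N+i+j\}$. We bound the sum in three independent parts.

- Summing freely over an entry at $(i,j)\in Y$ contributes at most $b^{i+j}/(1-b)$.
- At most $|Y|$ rows meet $Y$. The rest of each such row is an ordinary partition and contributes at most $1/(b;b)_\infty$.
- The remaining rows form a plane partition and contribute at most MacMahon's product $\prod_{n\ge1}(1-b^n)^{-n}$.

Summing over all finite sets $Y$ gives at most $C\prod_{i,j\ge0}(1+Cb^{i+j})<\infty$. This proves (4).

If $H(v)\ge H_*(v)+d$, apply (4) with $c=(v,H_*(v)+1)$ and $c'=c+(d-1)(e_1+e_2+e_3)$.

Under the hypothesis of the second assertion, $H_*$ is constant along $f_1$ or along $f_2$ in the disc, say along $f_1$. If $c'=(v,H_*(v)+1)\in\mathcal P$, then $c'-ie_1\in\mathcal P\setminus I_*$ for $0\le i\le r/2$, and (4) applies again.

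Reflection handles deviations below $H_*$. ∎

## 4. The ensemble $\mathbb Q_N$

### 4.1 One-particle functions

We use the following facts about the continuous $q^{-1}$-Hermite polynomials [IM, CK]. They are given by

$$h_n(\sinh\zeta\,|\,q)=\sum_{k=0}^n(-1)^k\binom nk_q\,q^{k(k-n)}e^{(n-2k)\zeta},$$

and satisfy $2xh_n=h_{n+1}+q^{-n}(1-q^n)h_{n-1}$. For the probability measure on $\mathbb L_t$ proportional to $w(z)g(z)^2$, the functions $h_n(\xi(z)/2\,|\,q)$ form a complete orthogonal system with squared norms $q^{-n(n+1)/2}(q)_n$.

Since $g(z\pm1)=q^{1/4\pm z/2}g(z)$, this measure equals $q^{1/4}wg^2/Z$, where $Z=Z_\theta$. Set $\lambda_n=q^{n/2+1/4}$ and

$$\psi_n(z)=q^{n^2/4}g(z)\,h_n(\xi(z)/2\,|\,q)=\sum_{k=0}^n(-1)^k\binom nk_q\,g(z-n+2k). \tag{5}$$

Then $\psi_n(-z)=(-1)^n\psi_n(z)$, and the functions

$$\phi_n=\Bigl(\frac{\lambda_nw}{Z(q)_n}\Bigr)^{1/2}\psi_n$$

form an orthonormal basis of each $\ell^2(\mathbb L_t)$. The two $q$-Pascal rules applied to (5), and the recurrence, give

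$$\psi_n(z\pm1)=\lambda_nq^{\mp z/2}\psi_n(z)\mp\psi_{n+1}(z),\qquad \lambda_n\xi\psi_n=\psi_{n+1}+(1-q^n)\psi_{n-1}.$$

Adding and subtracting yields

$$\psi_n(z-1)+\psi_n(z+1)=\lambda_nw(z)\psi_n(z), \tag{6}$$

$$\psi_n(z-1)-\psi_n(z+1)=\psi_{n+1}(z)-(1-q^n)\psi_{n-1}(z). \tag{7}$$

By (6), the operator $U(z,z')=\mathbf 1_{|z-z'|=1}/\sqrt{w(z)w(z')}$ satisfies $U\phi_n=\lambda_n\phi_n$.

The $q$-binomial coefficients are at most $1/(q)_\infty$. When extended by zero, they differ from $1/(q)_\infty$ by at most $C(q^k+q^{n-k})$ for every $k\in\mathbb Z$. Write $p=|z|-n$ and $p_+=\max(p,0)$. Then (5) gives

$$|\psi_n(z)|\le Cg(p_+),\qquad \phi_n(z)^2\le Cq^{-p/2}g(p_+)^2, \tag{8}$$

$$\bigl|\psi_n(z)-\Theta(z-n)/(q)_\infty\bigr|\le Cq^{(n-|z|)/2}. \tag{9}$$

### 4.2 The paths and their kernel

For $\mathbf z=(z_1<\dots<z_N)$ let

$$\Phi(\mathbf z)=\det[\phi_{j-1}(z_i)]_{i,j=1}^N=\mathrm{const}\cdot\prod_{i<j}\bigl(\xi(z_j)-\xi(z_i)\bigr)\prod_i\sqrt{w(z_i)}\,g(z_i)>0.$$

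Define $\mathbb Q_N$ by giving the trajectory $\mathbf z(s),\dots,\mathbf z(t)$ probability

$$(\lambda_0\cdots\lambda_{N-1})^{s-t}\,\Phi(\mathbf z(s))\,\Phi(\mathbf z(t))\prod_{\tau=s}^{t-1}\det\bigl[U(z_i(\tau),z_j(\tau+1))\bigr]. \tag{10}$$

Steps cannot cross, so each determinant in the product equals its diagonal term and is nonnegative. The Cauchy–Binet formula shows that these are consistent probability distributions.

At a fixed time, the particles are determinantal with kernel $\sum_{n<N}\phi_n(z)\phi_n(z')$. By (8) and completeness, their density $\rho_N$ satisfies

$$1-\rho_N(z)\le Cq^{(N-|z|)/2},\qquad \rho_N(z)\le Cq^{(|z|-N)^2/2}\ \text{ for }|z|\ge N. \tag{11}$$

**Lemma 9.** The steps of $\mathbb Q_N$ are determinantal. For steps $\sigma_i$ from $(t_i,z_i)$ to $(t_i+1,z_i')$, the kernel is

$$K_N(\sigma_1,\sigma_2)=\frac1Z\sum_{0\le n<N}q^{(N-n)(t_1-t_2)/2}\,\frac{\psi_n(z_1')\psi_n(z_2)}{(q)_n}\qquad(t_1\ge t_2). \tag{12}$$

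For $t_1<t_2$, replace $\sum_{n<N}$ by $-\sum_{n\ge N}$.

*Proof.* Treat steps as points. Give the transition from a step to the next step $\sigma$ the weight $U(\sigma)$ if they join, and $0$ otherwise. Then (10) is a product of determinants whose Gram matrix is diagonal. The Eynard–Mehta theorem [BR] gives the kernel

$$U(z_2,z_2')\Bigl[\sum_{n<N}\lambda_n^{t_2-t_1-1}\phi_n(z_1')\phi_n(z_2)-\mathbf 1_{t_1<t_2}\,U^{t_2-t_1-1}(z_1',z_2)\Bigr].$$

Expand the power of $U$ in the basis $\phi_n$. The result is $K_N$ multiplied by $\lambda_N^{t_2-t_1}\sqrt{w(z_1')/w(z_2')}$, and this factor cancels in determinants. ∎

## 5. Proof of Theorem 2

### 5.1 Hexagons

**Proposition 10.** Consider a hexagon with $N$ paths, and times $s\le t$ of depth at least $r\ge0$. The law of $\mathbf z(s),\dots,\mathbf z(t)$ is within $Cq^{r/2}$ in total variation of its law under $\mathbb Q_N$.

*Proof.* Dividing by the product of $w$ over all sites shows that the weight of a tiling is proportional to the product of $U$ over its steps. By the Lindström–Gessel–Viennot lemma, the part before time $s$ has total weight $\det[U^{s-t_L}(a_i,z_j(s))]$, where the $a_i$ are the starting sites. A product formula for this weight is known [BGR]. We derive it in the form we need.

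Let

$$E_y(z)=(q^{(y-z)/2})_\infty(-q^{(y+z)/2})_\infty,\qquad F_{y,y'}(z)=\sqrt{w(z)}\,g(z)E_y(z)E_{y'}(-z).$$

Directly from the products,

$$E_y(z\pm1)=(1\mp q^{(y-1\mp z)/2})E_{y+1}(z),\qquad E_y(z)=q^{y/2}\bigl(\xi(y)-\xi(z)\bigr)E_{y+2}(z). \tag{13}$$

Use the identity

$$\zeta(1-\mu/\zeta)(1+\nu/\zeta)+\zeta^{-1}(1+\mu\zeta)(1-\nu\zeta)=(\zeta+\zeta^{-1})(1-\mu\nu)$$

with $\zeta=q^{z/2}$, $\mu=q^{(y-1)/2}$, $\nu=q^{(y'-1)/2}$. Together with (13), it gives

$$UF_{y,y'}=q^{1/4}\bigl(1-q^{(y+y')/2-1}\bigr)F_{y+1,y'+1}. \tag{14}$$

If $y,-y'\in\mathbb L_\tau$, then on $\mathbb L_\tau$ the function $F_{y,y'}$ is positive for $-y'<z<y$ and zero elsewhere. So the functions $F_{N+1+m_L-2j,\;N+1-m_L}$, $0\le j<N$, span the same space as the delta functions at the $a_i$.

By (14), $U^{s-t_L}$ maps them to nonzero multiples of $F_{y-2j,y'}$, where

$$y=N+1+s-t_L+m_L\ge N+r,\qquad y'=N+1+s-t_L-m_L\ge N+r.$$

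By (13), $F_{y-2j,y'}$ is $F_{y,y'}$ times a polynomial of degree exactly $j$ in $\xi$. Hence

$$\det[U^{s-t_L}(a_i,z_j)]=\mathrm{const}\cdot\Phi(\mathbf z)\prod_iG(z_i),\qquad G(z)=E_y(z)E_{y'}(-z).$$

The part after time $t$ gives a function $\widetilde G$ of the same form. So the hexagon law has density $\mathcal R/\mathbb E\mathcal R$ with respect to (10), where

$$\mathcal R=\prod_iG(z_i(s))\,\widetilde G(z_i(t))$$

and expectations are under $\mathbb Q_N$. The total variation distance is at most $\mathbb E|\mathcal R-1|$.

Put $\varepsilon=q^{r/2}$ and $x=x(z)=q^{(N-|z|)/2}$. Consider the four infinite products in $G(z)$. On the lattice, the two with positive argument lie in $[0,1]$ and are within $C\varepsilon x$ of $1$. Of the other two, one has argument of modulus at most $\min(1,\varepsilon x)$, so it is also within $C\varepsilon x$ of $1$. The last lies in $[1,(-\varepsilon x)_\infty]$. Thus

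$$|G(z)-1|\le M(\varepsilon x)-1,\qquad M(x):=(1+Cx)^3(-x)_\infty,$$

and likewise for $\widetilde G$. Since $M$ is a power series with nonnegative coefficients and $M(0)=1$,

$$|\mathcal R-1|\le\prod M(\varepsilon x)-1\le\varepsilon\prod M(x),$$

where the products run over the $2N$ particles at times $s$ and $t$.

By Hadamard's inequality, fixed-time correlation functions are at most the products of the densities. With Cauchy–Schwarz, this gives

$$\mathbb E|\mathcal R-1|\le\varepsilon\max_{\tau\in\{s,t\}}\exp\sum_{z\in\mathbb L_\tau}\rho_N(z)\bigl(M(x(z))^2-1\bigr).$$

For $|z|\le N$ the summand is at most $Cq^{(N-|z|)/2}$. For $|z|=N+p$ with $p\ge0$, we have $M(x)^2\le Cq^{-p^2/4-Cp}$, while $\rho_N(z)\le Cq^{p^2/2}$ by (11). The sum is therefore bounded uniformly in $N$. ∎

### 5.2 Arbitrary domains

We may assume $r\ge8$. Considering the extreme positions of the $k$-th path in the hexagon of $B$ shows that

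$$((t,z),k)\in B\quad\text{whenever}\quad1\le k\le N,\quad|z-(2k-N-1)|<r_B(t). \tag{15}$$

**Step 1: a sandwich.** Apply Lemma 8 to the least cube of $B$, and its mirror version to the greatest cube. We obtain boxes $X',X''\supset B$ with levels $1,\dots,N$. By Strassen's theorem, their random ideals can be coupled with $I$ so that

$$I'\cap B\subset I\cap B\subset I''\cap B.$$

Both boxes have depth at least $r_B$, so Proposition 10 applies to their paths $\mathbf z',\mathbf z''$.

**Step 2: the sandwich closes.** Fix $t$ with $d:=r_B(t)\ge r$. Let $\mathcal G$ be the set of $N$-particle configurations on $\mathbb L_t$ with no particle in $|z|>N+d/2$ and no hole in $|z|<N-d$. By (11) and Proposition 10, each of $\mathbf z'(t),\mathbf z''(t)$ lies outside $\mathcal G$ with probability at most $Cq^{d/2}$.

A configuration $\mathbf z$ determines the set $J(\mathbf z)=\{((t,z),k)\in B:z>z_k\}$ of cubes present at time $t$. For $\mathbf z\in\mathcal G$ we have $|z_k-(2k-N-1)|\le d/2+1$. By (15), both cubes $((t,z_k\pm1),k)$ then lie in $B$. So $J$ is an order-reversing embedding of $\mathcal G$.

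Chains in $J(\mathcal G)$ have length at most $Cd^2$. Indeed, the interval $|z|\le N+d/2$ contains a fixed number of holes, at most $d/2+1$. Each is confined to a set of $Cd$ sites and moves monotonically along a chain.

For a set $J$ of cubes, let $\mathrm{rk}(J)$ be the largest size of a chain in $J(\mathcal G)$ consisting of subsets of $J$. This function is increasing, bounded by $Cd^2$, and strictly increasing on $J(\mathcal G)$. Write $J'=J(\mathbf z'(t))$ and $J''=J(\mathbf z''(t))$, so that $J'\subset J''$. Their laws are within $Cq^{d/2}$ by Proposition 10. Therefore

$$\mathbb P(J'\ne J'')\le Cq^{d/2}+\mathbb E\bigl[\mathrm{rk}(J'')-\mathrm{rk}(J')\bigr]\le Cd^2q^{d/2}.$$

Each value of $\lfloor r_B(t)\rfloor$ occurs at most twice. Summing over $t$, we find that with probability at least $1-Cq^{r/3}$, we have $J'=J''$ and $\mathbf z''(t)\in\mathcal G$ at every time of depth at least $r$.

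**Step 3: reading off the height.** On this event the height function $H$ of $I$ satisfies

$$H(t,z_k''-1)<k\le H(t,z_k''+1),\qquad 1\le k\le N.$$

It remains to exclude other paths. Choose a vertex $(t,z)$ with $N+d/2<z\le N+d/2+2$. By (15), the cube $((t,z-2),N)$ lies in $B$, so $H_-(t,z)\le N$ by (2). Since $B$ is a union of columns, $((t,z),N+1)\notin\mathcal P$. Hence $H_+(t,z)\le N$.

By monotonicity in $z$ and reflection, $0\le H(t,z)\le N$ for all $|z|\le N+d/2$. On this range, therefore, $H(t,z)=\#\{k:z_k''(t)<z\}$. Now apply Proposition 10 to $X''$ on the whole interval $\{t:r_B(t)\ge r\}$. ∎

## 6. Proof of Theorem 3

Let $\alpha=\theta-N$, so $Z=Z_\alpha$. Take $z_0\in\mathbb L_0$, and let $\sigma_t$ be the down step starting at $(t,z_0-t)$. We claim that, when $|z_0-s|,|z_0-t|\le\ell+2$,

$$K_N(\sigma_s,\sigma_t)=q^{(s-t)/4}\mathcal B_\alpha(s,t)+O_\ell(Nq^{N/2}). \tag{16}$$

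**Off the diagonal.** Let $d=s-t>0$ and put $n=N-j$ in (12). Replace $\psi_n$ using (9), and replace $(q)_n$ by $(q)_\infty$. Each of the $N$ terms changes by $O_\ell(q^{j/2}q^{n/2})=O_\ell(q^{N/2})$. Extending the sum to $j>N$ costs $O(q^{N/2})$. We obtain

$$c_\alpha\sum_{j\ge1}q^{jd/2}\,\Theta(\alpha-s-1+j)\,\Theta(\alpha-t+j).$$

The product of theta functions equals $P:=\Theta(\alpha-s)\Theta(\alpha-t+1)$ for odd $j$. For even $j$ it equals $-P'$, where $P':=\Theta(\alpha-s+1)\Theta(\alpha-t)$. The expression is therefore

$$c_\alpha\frac{q^{d/2}P-q^dP'}{1-q^d}=q^{d/4}\mathcal B_\alpha(s,t).$$

For $d<0$ the sum is $-\sum_{j\le0}$. The errors are again summable, and the geometric series gives the same rational expression.

**On the diagonal.** Let $p_\mp$ be the probability of the step from $z$ to $z\mp1$. Then $p_-+p_+=\rho_N(z)$. By (12) and (7), the difference telescopes:

$$p_--p_+=\frac1Z\sum_{n<N}\frac{\psi_n\psi_{n+1}-(1-q^n)\psi_{n-1}\psi_n}{(q)_n}=\frac{\psi_{N-1}(z)\psi_N(z)}{Z\,(q)_{N-1}}.$$

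Now (9) and (11) give (16) for $s=t$.

**Convergence.** The factor $q^{(s-t)/4}$ cancels in determinants. Letting $N\to\infty$ with $\alpha$ fixed shows that $\mathbb B_\alpha$ exists.

Choose $z_0$ with $|z_0-t_0|\le1$. By (16) and inclusion–exclusion, the set of times $|t-t_0|\le\ell+1$ at which $\sigma_t$ is present has law within $C_\ell q^{N/3}$ of $\mathbb B_\alpha$.

By (11), with probability at least $1-C_\ell q^{r/2}$ there is no hole in $\{|t-t_0|\le\ell+2,\ |z|\le N-r+\ell+5\}$. Two neighbouring paths that take different steps create a hole between them. So on this event all paths in the rectangle move in parallel, and the steps $\sigma_t$ determine the tiling.

**Periodicity.** The relation $\Theta(u+2)=-\Theta(u)$ gives $\mathcal B_\alpha(s+2,t+2)=\mathcal B_\alpha(s,t)$ and $\mathcal B_\alpha(0,0)+\mathcal B_\alpha(1,1)=1$.

By the triple product identity, $\Theta(u)=g(u)(q^2,q^{1+u},q^{1-u};q^2)_\infty$, whose real zeros are the odd integers. If $\alpha\notin\mathbb Z$, the even and odd densities therefore differ. If $\alpha\in\mathbb Z$, shift time so that $\alpha=0$. Then $\mathcal B_0(1,0)=q^{1/2}\mathcal B_0(2,1)\ne0$, so the two-point functions differ. ∎

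## 7. Proof of Theorem 4

(a) By (5) and dominated convergence, $\psi_{N-j}(N+u)\to A(u+j)$. Substitute this into (12), using $\psi_n(-z)=(-1)^n\psi_n(z)$. The factor $(\epsilon_1\epsilon_2)^N$ cancels in determinants. By (8), the terms have a Gaussian bound as $j\to+\infty$. When $t_1<t_2$, they have a geometric bound as $j\to-\infty$. So we may pass to the limit in the sums.

(b) Similarly, $\epsilon^N\phi_{N-j}(\epsilon(N+u))\to\Psi_j(\epsilon,u)$. The bound (8) on $\phi_n^2$ depends only on $p=u+j$ and is summable in $p$. Hence both relations

$$\sum_z\phi_n(z)\phi_{n'}(z)=\delta_{nn'},\qquad\sum_n\phi_n(z)\phi_n(z')=\delta_{zz'}$$

pass to the limit, and the $\Psi_j$ form an orthonormal basis. Up to conjugation by signs, the fixed-time kernel tends to $K=\sum_{j\ge1}\Psi_j\otimes\Psi_j=\mathbf 1_{(1,\infty)}(\mathcal A)$.

The limit of (6) is $q^{u/2}a(u+1)+q^{(u-1)/2}a(u-1)=a(u)$. Applying this twice gives $\mathcal Ja(\cdot+j)=q^{-j}a(\cdot+j)$. For finitely supported $f$, it follows that $\langle(\mathcal J\oplus\mathcal J)f,\Psi_j\rangle=q^{-j}\langle f,\Psi_j\rangle$. So $\mathcal A$ extends $\mathcal J\oplus\mathcal J$.

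(c) The block of $K$ linking the two boundaries is

$$K^{+-}(u,v)=\sum_{j\ge1}(-1)^ja(u+j)a(v+j).$$

Since $A(u)\sim g(u)$ as $u\to+\infty$, the first term dominates for large $u,v$. So $K^{+-}(u,v)\ne0$, and the occupation variables of these two sites have covariance $-K^{+-}(u,v)^2\ne0$.

From $K^2=K$ we get, for large $u$,

$$K^{++}(u,u)-\sum_vK^{++}(u,v)^2=\sum_vK^{+-}(u,v)^2>0.$$

The left side is determined by the one- and two-point functions of the upper process. It would vanish if that process had an orthogonal projection as a kernel. ∎

## 8. Proofs of the corollaries

*Proof of Corollary 5.* By (1), the hexagon is a block with

$$t_L=0,\quad m_L=N-S+\beta,\quad t_R=T,\quad m_R=N+S-T+\beta,\quad\theta=1-S+\beta.$$

In the waterfall region, both $r_B(t_0)$ and $N-|z|$ grow linearly in $L$. Theorems 2 and 3 give exponentially fast convergence to $\mathbb B_{\theta-N-t_0}=\mathbb B_\beta$.

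It remains to identify the formula of [KP, §1.3]. In their local coordinate, $z=2x-t+1+\beta$. Their operator $\mathfrak U_t^{\mathrm{barcode}}$ is $q^{-1/4}U$. Their normalized function $\mathcal F^t_{n/2}(x)$ is $(-1)^t\phi_n(z)$, up to a sign depending only on $n$. With $z_t=1+\beta-t$ and $N=2M+2$, their definition for $s\ge t$ reads

$$\mathcal K^{\mathrm{barcode}}(s,t)=\lim_{M\to\infty}\frac{(-1)^{s-t}q^{N(s-t)/2}\,q^{(t-s-1)/4}}{\sqrt{w(z_s)w(z_{t-1})}}\sum_{n<N}q^{n(t-s-1)/2}\phi_n(z_s)\phi_n(z_{t-1}).$$

By (12), the expression under the limit is exactly $(-1)^{s-t}q^{(t-s)/4}K_N(\sigma_{s-1},\sigma_{t-1})$, with $\theta=z_0=1+\beta$. By (16) it converges to

$$(-1)^{s-t}\mathcal B_{1+\beta}(s-1,t-1)=(-1)^{s-t}\mathcal B_\beta(s,t).$$

For $s<t$ their kernel is defined by symmetry, and $\mathcal B_\beta$ is symmetric. ∎

*Proof of Corollary 6.* Draw the cubes as unit cubes in $\mathbb R^3$. Tilings become stepped surfaces that project bijectively onto $D$ along $(1,1,1)$. They share a boundary polygon $\partial$ with $n$ axis-parallel sides. Call the coordinate planes through the corners of $\partial$ *walls*.

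We claim that every unit square of the surface of $H_+$ lies in a wall. By symmetry of the axes, consider a square perpendicular to $e_3$. Among all squares of the surface in its plane, choose one, $x+[0,1]e_1+[0,1]e_2$, with $x_1+x_2$ minimal.

If $x\notin\partial$, minimality forces the two neighbouring squares at $x$ to rise in the direction $e_3$. The cube $x+[0,1]^3$ could then be added, contradicting the maximality of $H_+$. So $x\in\partial$.

The point $x$ is not interior to a side parallel to $e_3$, because the edge $[x-e_3,x]$ projects onto a diagonal of our square. Thus $x$ is a corner or lies on a side perpendicular to $e_3$. In either case the plane is a wall. The same argument applies to $H_-$.

Consequently $\mathcal P$ is a union of cells of the arrangement of walls. Merging adjacent cells in the direction $e_3$ divides it into at most $n^3$ blocks. Inside a block $B$, the ground state consists of the cubes whose centres lie on one side of a plane $\Pi_B=\{x_1+x_2=\mathrm{const}\}$. So every square of the ground-state surface lies in a wall, or lies inside a block $B$ at bounded distance from $\Pi_B$.

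Let $\Gamma$ be the projection of all lines in which two of these planes (walls or $\Pi_B$) meet. It contains $\partial D$. Let $x$ be the point of the ground-state surface over $v$. We may assume $r$ is large in terms of $\ell$. Nonparallel planes of the family meet at $45^\circ$ or $90^\circ$. There are two cases.

- **The point $x$ lies in a wall.** All planes of the family not parallel to that wall are at distance at least $\gamma r$ from $x$. So the ground state has one type of lozenge within distance $\gamma r$ of $v$, and Theorem 1 applies.
- **The point $x$ lies in a block $B$ near $\Pi_B$.** All walls are at distance at least $\gamma r$ from $x$. So $v=(t,z)$ satisfies $r_B(t)\ge\gamma r$ and $|z|\le N-\gamma r$, and Theorems 2 and 3 apply. ∎
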